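# Liftings and embeddings of Cohen algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show in ZFC that the lifting theorem of von Neumann and Maharam fails for a complete subalgebra of the Cohen algebra $\mathbf C_{\omega_3}$. In particular, it does not extend to $\sigma$-ideals with the countable chain condition. We characterize the complete ccc algebras for which it holds, and show that they include all complete semi-Cohen algebras of density at most $\aleph_2$. We also construct, for every successor cardinal $\kappa\ge\aleph_2$, an algebra of uniform density $\kappa$ into which $\mathbf C_\kappa$ does not embed.

## 1. Introduction

Let $\mathbf C_\kappa$ be the completion of the free Boolean algebra with $\kappa$ generators. As in [BJZ], an algebra of uniform density is *semi-Cohen* if its countable regular subalgebras contain a closed unbounded set. Every complete subalgebra of $\mathbf C_\kappa$ of uniform density is of this kind.

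Cohen algebras are the category counterpart of measure algebras, and one would like counterparts of Maharam's classification theorem and of the lifting theorem. For measure, both theorems pass to complete subalgebras. For category the first does not: Koppelberg and Shelah [KS] found a complete subalgebra of $\mathbf C_{\omega_2}$ that is not Cohen. Our main result is that the second does not either.

**Definition 1.1.** A *representation* of a complete ccc algebra $B$ consists of a $\sigma$-algebra $\Sigma$ of subsets of a set $X$ and a $\sigma$-homomorphism $\pi$ of $\Sigma$ onto $B$, such that $\Sigma$ contains all subsets of *null* sets (sets $E$ with $\pi(E)=0$). A *lifting* is a Boolean homomorphism $\rho:B\to\Sigma$ with $\pi\circ\rho=\mathrm{id}$. The algebra $B$ has the *lifting property* if each of its representations has a lifting.

The von Neumann–Maharam theorem [Ma] says that measure algebras have the lifting property. Cohen algebras have it too (Corollary 2.4). Since all subsets of null sets are available, this differs from the Borel lifting problem of [Sh1] and [BS]. Answering a question of Fremlin, Shelah [Sh2] constructed in ZFC a $\sigma$-algebra that contains all subsets of its null sets and has no lifting. We know of no earlier example with the countable chain condition.

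In Section 3 we characterize the lifting property in terms of countable models. Roughly, $B$ has *$n$-amalgamation* if any $n$ generic filters over countable models that agree on their overlaps are jointly consistent.

**Theorem 3.2.** *A complete ccc Boolean algebra has the lifting property if and only if it has $n$-amalgamation for every $n$.*

In Section 4 we treat small densities.

**Theorem 4.1.** *Every complete semi-Cohen algebra of density at most $\aleph_2$ has the lifting property.*

Section 5 contains the counterexamples. They show that the bound in Theorem 4.1 is optimal and that no single $n$ suffices in Theorem 3.2.

**Theorem 5.1.** *For every $n\ge2$ and every uncountable $\kappa$, $\mathbf C_\kappa$ has a complete subalgebra of uniform density $\kappa$ that has $n$-amalgamation, and that has the lifting property if and only if $\kappa\le\aleph_n$.*

**Corollary 5.6.** *There is a representation of a complete subalgebra of $\mathbf C_{\omega_3}$ that has no lifting and no lower density. No topology on its underlying set makes $\Sigma$ the family of sets with the Baire property and the null sets the meager sets.*

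In Section 6 we turn from subalgebras of $\mathbf C_\kappa$ to algebras that contain it. Shelah and Zapletal [SZ] proved it consistent that $\mathbf C_{\omega_1}$ embeds into every complete algebra of uniform density $\aleph_1$. They also gave a ZFC counterexample to the analogous statement at $\aleph_{\omega+1}$. We have not seen the case of $\aleph_2$ settled.

**Theorem 6.1.** *For every successor cardinal $\kappa\ge\aleph_2$ there is a complete algebra $B$ of uniform density $\kappa$ such that $\mathbf C_\kappa$ embeds into no $B\restriction b$.*

Several ideas come from earlier work.

- The proof of Theorem 4.1 adapts Mokobodzki's argument [Mo].
- The embedding in Section 5 follows the plan of [KS] and [BJZ, Lemma 5.4]. It resembles the constructions of invariant measures in [PV] and [AFP].
- Simplex-free hypergraphs are the standard model-theoretic examples of the failure of higher amalgamation.
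- Free sets and $n$-fold amalgamation were applied to filtrations of Boolean algebras by Geschke [G] and Milovich [Mi].

We do not solve the problem behind [BJZ], which is to describe all complete subalgebras of Cohen algebras. Nor do we decide whether Maharam algebras have the lifting property (cf. [F, §539]), or whether Theorem 6.1 holds for all limit cardinals.

## 2. Preliminaries

We use the notation of [BJZ]. Embeddings are complete embeddings, and $B(P)$ is the completion of the poset $P$. If $A$ is a complete subalgebra of $B$, then $pr^A(b)$ is the least element of $A$ above $b$. For $d\in A$ we have $d\cdot b\ne0$ if and only if $d\cdot pr^A(b)\neq 0$.

An order preserving map $g:Q\to P$ that preserves the largest element is a *projection* if, whenever $p\le g(q)$, there is $q'\le q$ with $g(q')\le p$. In that case $B(P)$ embeds into $B(Q)$.

We need the following results of [BJZ]. They are Lemma 3.4, Theorem 4.1, and Theorem 4.8 with its proof.

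**Lemma 2.1.** *Let $B$ be a complete semi-Cohen algebra of infinite density $\kappa$.*

(a) *$B$ is ccc.*

(b) *There is a function $F:B^{<\omega}\to B$ such that every subalgebra closed under $F$ is regular.*

(c) *Every complete subalgebra of $B$ of uniform density is semi-Cohen.*

(d) *$\mathbf C_\kappa$ embeds into $B$.*

We also use the free set theorem of Kuratowski [Ku].

**Lemma 2.2.** *Let $n\ge1$. An infinite cardinal $\kappa$ is at least $\aleph_{n+1}$ if and only if for every $f:[\kappa]^n\to[\kappa]^{\le\omega}$ there is $\sigma\in[\kappa]^{n+1}$ such that $\alpha\notin f(\sigma\setminus\{\alpha\})$ for all $\alpha\in\sigma$.*

Let $\langle b_j:j\in J\rangle$ completely generate a complete ccc algebra $B$. The Baire subsets of $2^J$ form the free $\sigma$-complete algebra on the generators $\{x:x(j)=1\}$; see [Si]. Hence there is a $\sigma$-homomorphism $\pi$ that sends these generators to the $b_j$. By the countable chain condition it is onto $B$. After adjoining all subsets of null Baire sets we obtain a representation, which we call the one *associated with* $\langle b_j:j\in J\rangle$.

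Fix any representation of $B$. A *selection* on $D\subseteq B$ is a map $\varphi:D\to\Sigma$ with $\pi(\varphi(b))=b$. It is *centered* if
$$\varphi(b_1)\cap\dots\cap\varphi(b_k)\ne\emptyset\quad\text{implies}\quad b_1\cdots b_k\ne0 .$$

**Lemma 2.3.** (a) *Let $A$ be a complete subalgebra of $B$, and let $D\subseteq A$ contain a dense subset of $A$. Then every centered selection on $D$ extends to a centered selection on $A$.*

(b) *The representation has a lifting if and only if there is a centered selection on a dense subset of $B$.*

*Proof.* (a) For $b\in A\setminus D$ choose a countable $W\subseteq D$ with $\sum W=b$, and let $\varphi(b)=\bigcup_{a\in W}\varphi(a)$. A point of $\varphi(b_1)\cap\dots\cap\varphi(b_k)$ lies in $\varphi(a_1)\cap\dots\cap\varphi(a_k)$ for some $a_i\le b_i$ in $D$. So the extension is centered.

(b) A lifting is a centered selection. Conversely, by (a) we may assume that $\varphi$ is defined on all of $B$. For each $x\in X$ extend $\{b:x\in\varphi(b)\}$ to an ultrafilter $U_x$, and let $\rho(b)=\{x:b\in U_x\}$. Then $\rho$ is a homomorphism into the power set of $X$, and
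$$\varphi(b)\subseteq\rho(b)\subseteq X\setminus\varphi(-b).$$
The two outer sets differ by a null set. Hence $\rho(b)\in\Sigma$ and $\pi(\rho(b))=b$. $\square$

**Corollary 2.4.** *Every $\mathbf C_\kappa$ has the lifting property.*

*Proof.* Choose a representative for each free generator. To each nonzero finite product of generators and their complements assign the corresponding intersection. This is a centered selection on a dense set. $\square$

## 3. Amalgamation

Let $B$ be a complete ccc algebra. Fix a sufficiently large regular cardinal $\chi$ and a well-ordering $\lhd$ of $H_\chi$. A *model* is a countable elementary submodel $N$ of $(H_\chi,\in,\lhd)$ with $B\in N$. An *$N$-generic filter* is an ultrafilter on $B\cap N$ that meets every maximal antichain of $B$ belonging to $N$. Filters $G_1,\dots,G_n$, generic over models $N_1,\dots,N_n$, are *coherent* if $G_i\cap N_k=G_k\cap N_i$ for all $i$ and $k$.

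**Definition 3.1.** The algebra $B$ has *$n$-amalgamation* if there is a closed unbounded set $\mathcal C$ of models with the following property. Whenever $G_1,\dots,G_n$ are coherent generic filters over $N_1,\dots,N_n\in\mathcal C$, and $a_i\in G_i$ for each $i$, then $a_1\cdots a_n\ne0$.

**Theorem 3.2.** *For a complete ccc algebra $B$, the following are equivalent:*

(a) *$B$ has the lifting property.*

(b) *The representation associated with some family of generators of $B$ has a lifting.*

(c) *$B$ has $n$-amalgamation for every $n$.*

*Proof.* Clearly (a) implies (b).

(b) implies (c). Let $\rho$ be a lifting for the representation associated with $\langle b_j:j\in J\rangle$. Let $\mathcal C$ consist of the models that contain this family and $\rho$. Suppose that $G_1,\dots,G_n$ are coherent generic filters over $N_1,\dots,N_n\in\mathcal C$. By coherence there is a point $x\in2^J$ such that, for every $i$ and every $j\in J\cap N_i$, we have $x(j)=1$ exactly when $b_j\in G_i$.

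We claim that for every Baire set $E\in N_i$,
$$x\in E\quad\text{if and only if}\quad\pi(E)\in G_i. \tag{$*$}$$
This holds for the generators and is preserved by complements. It is also preserved by unions of sequences that belong to $N_i$: by genericity, the sum of such a sequence is in $G_i$ only if one of its terms is. By elementarity, every Baire set in $N_i$ is built by these operations inside $N_i$. So $(*)$ follows by induction on rank.

Now let $a_i\in G_i$. The model $N_i$ contains Baire sets $E$ and $Z$ with $\pi(E)=a_i$, $\pi(Z)=0$ and $E\setminus Z\subseteq\rho(a_i)$. By $(*)$, $x\in\rho(a_i)$. Therefore $x\in\rho(a_1\cdots a_n)$, and the product is not zero.

(c) implies (a). Let $\mathcal C$ witness $n$-amalgamation for all $n$ at once, and consider any representation. For $b\in B$ choose $E_b\in\Sigma$ with $\pi(E_b)=b$. For $x\in X$ let $G_x=\{b:x\in E_b\}$.

For a fixed model $N$, the statement that $G_x\cap N$ is $N$-generic consists of countably many requirements on $x$, each of which fails only on a null set. Choose $N_b\in\mathcal C$ with $b\in N_b$, and let
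$$\varphi(b)=\{x\in E_b:\ G_x\cap N_b\text{ is }N_b\text{-generic}\}.$$
Then $\varphi$ is a selection. If $x\in\varphi(a_1)\cap\dots\cap\varphi(a_n)$, then the filters $G_x\cap N_{a_i}$ are generic and coherent, and the $i$th contains $a_i$. Hence $a_1\cdots a_n\ne0$. So $\varphi$ is centered, and Lemma 2.3 gives a lifting. $\square$

## 4. Semi-Cohen algebras of small density

**Theorem 4.1.** *Every complete semi-Cohen algebra $B$ of density at most $\aleph_2$ has the lifting property.*

*Proof.* Fix a representation. By Lemma 2.1(b) there is a continuous increasing chain $\langle A_\alpha:\alpha\le\omega_2\rangle$ of regular subalgebras such that $A_0=\{0,1\}$, $|A_\alpha|\le\aleph_1$ for $\alpha<\omega_2$, and $A_{\omega_2}$ is dense in $B$. Let $B_\alpha$ be the complete subalgebra generated by $A_\alpha$. By regularity, $A_\alpha$ is dense in $B_\alpha$.

We define a centered selection $\varphi$ on $B_\alpha$ by induction, starting with $\varphi(0)=\emptyset$ and $\varphi(1)=X$. At a limit $\alpha$, the selection defined so far is centered and its domain contains $A_\alpha$. So Lemma 2.3(a) extends it to $B_\alpha$.

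Suppose that $\varphi$ is defined on $B_\alpha$. List $A_{\alpha+1}\setminus B_\alpha$ as $\langle a_\xi:\xi<\eta\rangle$ with $\eta\le\omega_1$, and choose $E_\xi\in\Sigma$ with $\pi(E_\xi)=a_\xi$. For a finite nonempty $t\subseteq\eta$ let $a_t=\prod_{\xi\in t}a_\xi$ and
$$Z_t=\Big(\bigcap_{\xi\in t}E_\xi\Big)\setminus\varphi\big(pr^{B_\alpha}(a_t)\big).$$
Each $Z_t$ is null. Put
$$\varphi(a_\xi)=E_\xi\setminus\bigcup\{Z_t:\max t=\xi\}.$$
The union is countable, so $\varphi$ is still a selection.

To see that it is centered, let $t$ be finite and nonempty, and let $d_1,\dots,d_k\in B_\alpha$. Suppose that $x$ belongs to $\varphi(a_\xi)$ for all $\xi\in t$ and to every $\varphi(d_i)$. Then $x\notin Z_t$, so $x\in\varphi(pr^{B_\alpha}(a_t))$. By the induction hypothesis $pr^{B_\alpha}(a_t)\cdot d_1\cdots d_k\ne0$. Hence $a_t\cdot d_1\cdots d_k\ne0$.

Lemma 2.3(a) now extends $\varphi$ to $B_{\alpha+1}$. At the end of the induction we apply Lemma 2.3(b). $\square$

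In particular, the Koppelberg–Shelah subalgebra of $\mathbf C_{\omega_2}$ has the lifting property although it is not Cohen.

## 5. Examples

Fix $n\ge2$ and an uncountable cardinal $\kappa$. An *$n$-graph* on a set $F$ is a set $H\subseteq[F]^n$ of *edges*. A *simplex* is a set of $n+1$ vertices all of whose $n$-element subsets are edges. We repeatedly use the fact that any two vertices of a simplex lie in a common edge.

Let $P$ consist of all $p=(F_p,H_p)$, where $F_p\subseteq\kappa$ is finite and $H_p$ is a simplex-free $n$-graph on $F_p$. We let $q\le p$ if $F_q\supseteq F_p$ and $H_q\cap[F_p]^n=H_p$. For $n=2$ this forcing adds a generic triangle-free graph on $\kappa$.

Let $B^n_\kappa=B(P)$. For $e\in[\kappa]^n$ let $b_e$ be the Boolean value of "$e$ is an edge of the generic $n$-graph". For finite $H,H'\subseteq[\kappa]^n$,
$$\prod_{e\in H}b_e\cdot\prod_{e\in H'}(-b_e)\ne0\quad\text{if and only if}\quad H\cap H'=\emptyset\text{ and }H\text{ is simplex-free}. \tag{$**$}$$
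We identify $p\in P$ with the product of this form in which $H=H_p$ and $H'=[F_p]^n\setminus H_p$.

The algebra has uniform density $\kappa$. Indeed $|P|=\kappa$. Given $p$ and fewer than $\kappa$ other conditions, choose $e$ disjoint from all their vertex sets. Then $p\cdot b_e\neq0$, and none of these conditions lies below it.

**Theorem 5.1.** *The algebra $B^n_\kappa$ embeds into $\mathbf C_\kappa$ and has $n$-amalgamation. It has the lifting property if and only if $\kappa\le\aleph_n$.*

This follows from the next four lemmas and Theorem 3.2.

**Lemma 5.2.** *$B^n_\kappa$ embeds into $\mathbf C_\kappa$. In particular it is ccc.*

*Proof.* Let $R$ be the set of pairs $(m,K)$, where $K$ is a simplex-free $n$-graph on the set $2^m$ of binary sequences of length $m$, and the zero sequence $0^m$ lies in no edge. For $m'\ge m$ let $K^{m'}$ consist of the $n$-element subsets of $2^{m'}$ that restriction to $m$ maps onto an edge of $K$. Restriction would be one-to-one on a simplex of $K^{m'}$, so $K^{m'}$ is simplex-free. We let $(m',K')\le(m,K)$ if $m'\ge m$ and $K'\supseteq K^{m'}$.

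Let $Q$ be the set of finite partial maps $u$ from $\kappa$ to $2^{<\omega}$, ordered by coordinatewise extension. Since $R$ is countable, $B(R\times Q)\cong\mathbf C_\kappa$.

Call a condition $d=(m,K,u)$ *level* if $u$ is a one-to-one map into $2^m$. Level conditions are dense. For such $d$ let
$$g(d)=\big(\operatorname{dom}u,\ \{e\in[\operatorname{dom}u]^n:u[e]\in K\}\big)\in P.$$
Call a level condition $d$ *sealed* if for every non-edge $e$ of $g(d)$ there is $w\in2^m\setminus u[e]$ such that all $n$-element subsets of $u[e]\cup\{w\}$ other than $u[e]$ are in $K$.

The map $g$ is order preserving on sealed conditions. Edges of $g(d)$ clearly persist in extensions. A non-edge $e$ cannot become an edge, because together with an extension of its witness $w$ it would form a simplex.

It remains to prove the following claim. It shows both that the sealed conditions are dense and that $g$ is a projection on them.

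*Claim. If $d=(m,K,u)$ is level and $q\le g(d)$, then there is a sealed $d'\le d$ with $g(d')=q$.*

Let $F=\operatorname{dom}u$. Take $m'$ large, and choose the following pairwise distinct nodes in $2^{m'}\setminus\{0^{m'}\}$:

- a node $u'(\alpha)\supseteq u(\alpha)$ for each $\alpha\in F$;
- a node $u'(\alpha)\supseteq0^m$ for each $\alpha\in F_q\setminus F$;
- a node $w_e\supseteq0^m$ for each $e\in[F_q]^n\setminus H_q$.

Call the nodes of the last two kinds *new*. They lie in no edge of $K^{m'}$. Let $K'$ consist of the edges of $K^{m'}$, the sets $u'[e]$ for $e\in H_q$, and the sets $u'[e\setminus\{\alpha\}]\cup\{w_e\}$ for $e\in[F_q]^n\setminus H_q$ and $\alpha\in e$.

Since $q\le g(d)$, every edge in $K'\setminus K^{m'}$ contains a new node, and $K'$ induces a copy of $H_q$ on $u'[F_q]$. The node $0^{m'}$ lies in no edge.

Suppose that $K'$ has a simplex $\sigma$. Then $\sigma$ contains a new node, since $K^{m'}$ is simplex-free. If $w_e\in\sigma$, then every other vertex of $\sigma$ shares an edge with $w_e$. So $\sigma=u'[e]\cup\{w_e\}$, contradicting $u'[e]\notin K'$. Otherwise $\sigma$ contains a new node $u'(\alpha)$ and no $w_e$. Every other vertex shares an edge with $u'(\alpha)$, so $\sigma\subseteq u'[F_q]$. This is impossible because $H_q$ is simplex-free.

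Thus $d'=(m',K',u')$ is as required. $\square$

In the rest of this section all models are assumed to contain $P$.

**Lemma 5.3.** *$B^n_\kappa$ has $n$-amalgamation.*

*Proof.* Let $G_1,\dots,G_n$ be coherent generic filters over $N_1,\dots,N_n$, and let $a_i\in G_i$. By genericity, there is $p_i\in P\cap N_i$ with $p_i\in G_i$ and $p_i\le a_i$. By coherence, no edge of one $p_i$ is a non-edge of another.

Suppose that $\bigcup_iH_{p_i}$ has a simplex $\sigma$. Two of its $n+1$ edges belong to the same $H_{p_i}$, so $\sigma\subseteq N_i$. By coherence $b_e\in G_i$ for every $e\in[\sigma]^n$. But the product of these elements is zero, a contradiction. Hence $p_1\cdots p_n\ne0$ by $(**)$. $\square$

**Lemma 5.4.** *If $\kappa\le\aleph_n$, then $B^n_\kappa$ has the lifting property.*

*Proof.* By Lemma 2.2 there is $f:[\kappa]^n\to[\kappa]^{\le\omega}$ such that every $\sigma\in[\kappa]^{n+1}$ has an element $\alpha\in f(\sigma\setminus\{\alpha\})$.

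Fix a representation and choose $E_e$ with $\pi(E_e)=b_e$. For $\sigma\in[\kappa]^{n+1}$ the set $Z_\sigma=\bigcap_{e\in[\sigma]^n}E_e$ is null. Let
$$E'_e=E_e\setminus\bigcup\{Z_{e\cup\{\alpha\}}:\alpha\in f(e)\setminus e\}.$$
Then $\pi(E'_e)=b_e$, and for every point $x$ the $n$-graph $\{e:x\in E'_e\}$ is simplex-free.

For each nonzero product in $(**)$ fix one expression, and assign to it the set $\bigcap_{e\in H}E'_e\setminus\bigcup_{e\in H'}E'_e$. By $(**)$ this is a centered selection on a dense set, and Lemma 2.3(b) applies. $\square$

**Lemma 5.5.** *If $\kappa\ge\aleph_{n+1}$, then $B^n_\kappa$ does not have $(n+1)$-amalgamation.*

*Proof.* Let $\mathcal C$ be a closed unbounded set of models. For $e\in[\kappa]^n$ choose $N_e\in\mathcal C$ with $e\in N_e$. Apply Lemma 2.2 to $f(e)=N_e\cap\kappa$ to obtain $\sigma\in[\kappa]^{n+1}$. For $\alpha\in\sigma$ put $M_\alpha=N_{\sigma\setminus\{\alpha\}}$ and $S_\alpha=M_\alpha\cap\kappa$. Then
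$$S_\alpha\cap\sigma=\sigma\setminus\{\alpha\}.$$
We shall build an $n$-graph in which $\sigma$ is a simplex, and which is nevertheless generic over each $M_\alpha$.

Let $Y$ be the set of all finite $n$-graphs $y=(F,H)$ with $\sigma\subseteq F\subseteq\kappa$ and $[\sigma]^n\subseteq H$ such that no simplex of $y$ is contained in any $S_\alpha$. The graph $y_0=(\sigma,[\sigma]^n)$ belongs to $Y$. For $y\in Y$, the induced graph $y\restriction S_\alpha$ is a condition in $P\cap M_\alpha$.

Let $y=(F,H)\in Y$, and let $q\in P\cap M_\alpha$ extend $y\restriction S_\alpha$. Consider
$$y'=(F\cup F_q,\ H\cup H_q).$$
The graphs $y$ and $q$ agree on $F\cap F_q=F\cap S_\alpha$. So $y'$ induces $y$ on $F$, and $y'\restriction S_\alpha=q$. No edge of $y'$ meets both $F\setminus F_q$ and $F_q\setminus F$. Hence every simplex of $y'$ lies inside $F$ or inside $F_q$. As $q$ has no simplex, $y'\in Y$.

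By repeating this step we obtain a sequence $y_0,y_1,\dots$ in $Y$, each inducing the previous one, with the following property. For every $\alpha\in\sigma$ and every dense $D\subseteq P$ in $M_\alpha$, some $y_k\restriction S_\alpha$ belongs to $D$. Let $H_\infty$ be the union of their edge sets, and let
$$G_\alpha=\{b\in B^n_\kappa\cap M_\alpha:\ y_k\restriction S_\alpha\le b\text{ for some }k\}.$$
Then $G_\alpha$ is $M_\alpha$-generic. For $e\in[S_\alpha]^n$ we have $b_e\in G_\alpha$ if and only if $e\in H_\infty$.

We check coherence. Let $b\in G_\alpha\cap M_\beta$. Let $W$ be the $\lhd$-least maximal antichain of $P$ each of whose members lies below $b$ or below $-b$. It belongs to both models and is countable, so it is contained in both. Some $p\in W$ is in $G_\alpha$, and then $p\le b$. This $p$ is a product of elements $\pm b_e$ with $e\subseteq S_\alpha\cap S_\beta$, and the two filters agree on these. So $p\in G_\beta$, and hence $b\in G_\beta$.

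Finally, $b_{\sigma\setminus\{\alpha\}}\in G_\alpha$ for every $\alpha\in\sigma$, and the product of these $n+1$ elements is zero. $\square$

For an explicit counterexample take $n=2$ and $\kappa=\omega_3$, and consider the representation associated with the $b_e$. Here $X$ is the space of all graphs on $\omega_3$. A set is null if it is covered by a Baire set that the generic triangle-free graph is forced to avoid.

**Corollary 5.6.** *This representation of a complete subalgebra of $\mathbf C_{\omega_3}$ has no lifting and no lower density. No topology on $X$ makes $\Sigma$ the family of sets with the Baire property and the null sets the meager sets.*

*Proof.* There is no lifting, by Lemma 5.5 and Theorem 3.2. So by Lemma 2.3 there is no centered selection on the algebra. A lower density, that is, a selection that preserves finite meets and sends $0$ to $\emptyset$, would be one.

Suppose there were a topology as described. Choose an open representative $O_b$ of each $b$. Let $Z$ be the union of all meager open sets, which is meager by the Banach category theorem. Then $\varphi(b)=O_b\setminus Z$ would be a centered selection. $\square$

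**Corollary 5.7.** *Let $B$ be a complete semi-Cohen algebra. All complete subalgebras of $B$ of uniform density have the lifting property if and only if $B$ has density at most $\aleph_2$.*

*Proof.* Taking projections shows that the density of a complete subalgebra is at most that of $B$. So one direction follows from Lemma 2.1(c) and Theorem 4.1. If $B$ has density $\kappa\ge\aleph_3$, then $B^2_\kappa$ embeds into $B$ by Lemmas 2.1(d) and 5.2. $\square$

## 6. Algebras that do not contain $\mathbf C_\kappa$

If $\kappa^{\aleph_0}=\kappa$, forcing with countable conditions gives an algebra of uniform density $\kappa$ that adds no reals. The next theorem assumes nothing about cardinal arithmetic.

**Theorem 6.1.** *Let $\kappa=\lambda^+$, where $\lambda$ is uncountable. There is a complete algebra $B$ of uniform density $\kappa$ such that $\mathbf C_\kappa$ embeds into no $B\restriction b$.*

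Let $\mu=\operatorname{cf}\lambda$. For $f:\mu\to\lambda$ and $\nu<\lambda$, let $f\vee\nu$ be the function $i\mapsto\max(f(i),\nu)$.

**Lemma 6.2.** *There are functions $f_\alpha:\mu\to\lambda$, for $\alpha<\kappa$, such that whenever $\alpha<\beta$:*

(a) *for some $\nu<\lambda$, $f_\alpha\le f_\beta\vee\nu$ everywhere;*

(b) *for every $\nu<\lambda$, $f_\beta(i)>(f_\alpha\vee\nu)(i)$ for infinitely many $i$.*

*Proof.* Let $\langle\gamma_i:i<\mu\rangle$ be an increasing cofinal sequence of infinite ordinals in $\lambda$. Let $\lambda_i=\lambda$ if $\lambda$ is regular, and $\lambda_i=|\gamma_i|^+$ otherwise. We choose $f_\beta\in\prod_i\lambda_i$ by induction, with $f_0=0$. For $\beta>0$, list the earlier functions as $\langle g_j:j<\lambda\rangle$, allowing repetitions, and put
$$f_\beta(i)=\sup\big(\{\gamma_i\}\cup\{g_j(i):j<\gamma_i\}\big)+1.$$
This is less than $\lambda_i$, since $\lambda_i$ is regular and greater than $\gamma_i$.

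If $\alpha<\beta$, there is $i_0$ such that $f_\beta(i)>\max(f_\alpha(i),\gamma_i)$ for all $i\ge i_0$. This gives (b). The values $f_\alpha(i)$ for $i<i_0$ are bounded below $\lambda$: by regularity in the first case, and by $\lambda_{i_0}$ in the second. This gives (a). $\square$

We use a variant of Hechler forcing. A condition in $T$ is a triple $(s,\alpha,\nu)$, where $s$ is a finite partial function from $\mu$ to $\lambda$, $\alpha<\kappa$ and $\nu<\lambda$. We let $(s',\alpha',\nu')\le(s,\alpha,\nu)$ if

- $s'\supseteq s$,
- $f_{\alpha'}\vee\nu'\ge f_\alpha\vee\nu$ everywhere, and
- $s'(i)\ge(f_\alpha\vee\nu)(i)$ for all $i\in\operatorname{dom}s'\setminus\operatorname{dom}s$.

**Lemma 6.3.** *$B(T)$ has uniform density $\kappa$.*

*Proof.* Clearly $|T|=\kappa$. Let $p=(s,\alpha,\nu)$, and let $D$ be a set of at most $\lambda$ conditions. Choose $\beta$ greater than $\alpha$ and greater than the middle coordinates of all members of $D$. By Lemma 6.2(a), $p$ has an extension $q=(s,\beta,\nu^*)$.

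Let $r=(s',\alpha',\nu')\in D$. By Lemma 6.2(b) there is $i\notin\operatorname{dom}s\cup\operatorname{dom}s'$ with $(f_{\alpha'}\vee\nu')(i)<f_\beta(i)$. Extend $r$ by giving $s'$ the value $(f_{\alpha'}\vee\nu')(i)$ at $i$. The resulting condition is incompatible with $q$. So no member of $D$ lies below $q$ in $B(T)$, and $D$ is not dense below $p$. $\square$

**Lemma 6.4.** *For every family $\langle p_\xi:\xi<\kappa\rangle$ in $T$ there is an infinite $I\subseteq\kappa$ such that the $p_\xi$, $\xi\in I$, have a common extension.*

*Proof.* There are only $\lambda$ pairs $(s,\nu)$. So for some pair and some set $J$ of size $\aleph_1$ we have $p_\xi=(s,\alpha_\xi,\nu)$ for all $\xi\in J$. Choose $\beta<\kappa$ above all these $\alpha_\xi$. For $\xi\in J$ choose $\nu_\xi<\lambda$ with $f_{\alpha_\xi}\le f_\beta\vee\nu_\xi$.

There is an infinite $I\subseteq J$ on which the $\nu_\xi$ are bounded by some $\nu^*$ with $\nu\le\nu^*<\lambda$. If $\mu>\omega$, any countably infinite subset of $J$ will do. If $\mu=\omega$, this follows from the pigeonhole principle. Then $(s,\beta,\nu^*)$ extends $p_\xi$ for every $\xi\in I$. $\square$

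*Proof of Theorem 6.1.* Let $B=B(T)$. The free generators of $\mathbf C_\kappa$ are $\kappa$ nonzero elements, any infinitely many of which have product zero. A complete embedding into $B\restriction b$ would give such a family in $B$. Choosing a condition below each of its members, we contradict Lemma 6.4. $\square$

**Corollary 6.5.** *If $\kappa\ge\aleph_2$ is a successor cardinal, then no complete algebra of uniform density $\kappa$ embeds into all complete algebras of uniform density $\kappa$.*

*Proof.* Such an algebra would embed into $\mathbf C_\kappa$. By Lemma 2.1(c) and (d) it would contain a copy of $\mathbf C_\kappa$. So it could not embed into $B(T)$. $\square$

The forcing $T$ collapses $\lambda$. We do not know whether ZFC gives an example that preserves cardinals.
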